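\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\LD}{\Lambda_D}
\newcommand{\B}{\mathcal B}
\newcommand{\Cy}{\mathcal C}
\newcommand{\ow}{\overline w}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title[]{Sharp boundary vanishing for critical SQG in nonsmooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that solutions of the critical SQG equation with Dirichlet dissipation are dominated for all time by a multiple of the first Dirichlet eigenfunction. This holds for large data, in every dimension, and in every bounded Lipschitz or, more generally, nontangentially accessible domain. We construct global solutions with gradient bounds up to the boundary, and prove uniqueness when the eigenfunction vanishes faster than the square root of the distance to the boundary. In the slit disk the domination can be lost instantly, for arbitrarily small data.
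\end{abstract}
\maketitle

\section{Introduction}

The surface quasigeostrophic (SQG) equation comes from the theory of rotating stratified fluids (\cite{held}) and is studied as a scalar analogue of the three dimensional Euler equations (\cite{cmt}). With dissipation of order one it is called critical, because the bound supplied by the maximum principle is then scale invariant. In the absence of boundaries its solutions are globally smooth. The first proofs are in \cite{caf} and \cite{knv}, and later ones include \cite{cvt} and \cite{cas}.

In a bounded domain $\Omega\subset\R^n$, $n\ge2$, the equation reads
\be\label{sqg}
\pa_t\theta+u\cdot\na\theta+\LD\theta=0,
\ee
\be\label{u}
u=J\na\LD^{-1}\theta,
\ee
where $J$ is a constant antisymmetric matrix and $\LD^2$ is the Dirichlet realization of $-\Delta$. We write $d(x)$ for the distance to $\pa\Omega$, and $w_1>0$ for the normalized ground state, $\LD w_1=\mu w_1$.

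This problem was introduced by Constantin and Ignatova. In smooth domains it has global weak solutions (\cite{ci}) and global solutions which are Lipschitz in the interior (\cite{sqgb}, \cite{ig}). In \cite{near}, regularity at the boundary was reduced to control of the ratio $b_1=\theta/w_1$.

\begin{thma}[\cite{near}]
Let $\pa\Omega$ be smooth, $\theta_0\in H_0^1(\Omega)\cap W^{1,\infty}(\Omega)$ and $n<p<\infty$. There is an interior Lipschitz solution for which $\|b_1(t)\|_{L^p}$ is bounded for a short time. For as long as this norm is bounded, $\theta(t)$ is bounded in $C^\alpha(\overline\Omega)$ for $\alpha<1-\frac np$.
\end{thma}

More is known in the plane. Stokols and Vasseur \cite{sv} constructed solutions which are H\"older continuous up to a $C^{2,\beta}$ boundary. Constantin, Ignatova and Q.-H.~Nguyen \cite{cin} proved global regularity and uniqueness in smooth planar domains, so $b_1$ is bounded in that case. Forces and $H_0^1$ data are treated in \cite{al}. The proof in \cite{cin} flattens the boundary and reflects across it, and it uses both the smoothness of $\pa\Omega$ and $n=2$.

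We prove that the condition in Theorem A holds for all time, with $p=\infty$, in every dimension, and that no smoothness of the boundary is needed. We work in bounded nontangentially accessible (NTA) domains. These include all bounded Lipschitz domains, and fractal ones such as the von Koch snowflake. Let $0<A<\infty$ and $0<B\le\infty$ be such that
\be\label{AB}
|\theta_0|\le A,\qquad |\theta_0|\le Bw_1 .
\ee
Our main result, Theorem \ref{main}, says that every classical solution obeys
\be\label{bound}
|\theta(x,t)|\le e^{CA}B\,e^{-\mu t}w_1(x)
\ee
and, even if $B=\infty$,
\be\label{smoothing}
|\theta(x,t)|\le Ce^{CA}A\,(1+t^{-N})\,e^{-\mu t}w_1(x),
\ee
with $C$ and $N$ depending only on $\Omega$ and $J$. No derivative or modulus of continuity of $\theta_0$ enters. Since $e^{-\mu t}w_1$ is an exact solution, neither the boundary profile nor the rate of decay can be improved.

In Theorem \ref{exist} we construct, for every bounded datum, a global classical solution which satisfies these bounds and a gradient estimate, and is H\"older continuous up to the boundary for $t>0$. If
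\be\label{data}
B<\infty,\qquad d\,|\na\theta_0|\le Bw_1,
\ee
the gradient estimate is
\be\label{grad}
|\na\theta(x,t)|\le e^{C(1+A)}B\,e^{-\mu t}\,\frac{w_1(x)}{d(x)}\left(1+B\,\frac{w_1(x)}{d(x)}\right).
\ee
In smooth domains \eqref{AB} and \eqref{data} describe exactly the data of Theorem A. In smooth domains and in convex domains $w_1\le Cd$, so \eqref{grad} is a global Lipschitz bound up to the boundary, in any dimension. Theorem \ref{unique} shows that the solution with data \eqref{data} is unique if
\be\label{half}
w_1(x)=o\big(d(x)^{1/2}\big)\quad\text{as } d(x)\to0 .
\ee
This covers $C^1$ domains and convex domains in all dimensions, and all finitely connected planar NTA domains.

One would like to have \eqref{bound} in every bounded domain. Theorem \ref{slit} shows that this is false. The bound holds in circular sectors of every opening less than $2\pi$. In the sector of opening $2\pi$ there is a sum of three eigenfunctions, with $B$ as small as we please, from which no weak solution keeps $b_1$ bounded on any time interval. Two questions are left open: uniqueness when \eqref{half} fails, as it can for Lipschitz domains with $n\ge3$, and the optimality of the factor $e^{CA}$.

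The difficulty in a nonsmooth domain is that the velocity has size $w_1/d$. This diverges like a power at a reentrant corner, so the drift is supercritical there. However, only the motion across the level sets of $w_1$ affects $b_1$, as the linear comparison principle of \cite{near} already shows. We prove in Proposition \ref{cross} that this component of the velocity obeys a critical bound. The reason is that $\LD^{-1}\theta-cw_1$ has the same transversal velocity as $\LD^{-1}\theta$, and $c$ can be chosen to make it vanish at a given point. At a zero, the gradient of a harmonic function is controlled by the monotonicity formula of Alt, Caffarelli and Friedman \cite{acf}, however rough the boundary is. A thick complement improves this control by a power, an observation which goes back to \cite{acs}. We then show that the repulsive term of \cite{ci} yields a maximum principle for $\Phi(|\theta|)/w_1$, with a suitable convex $\Phi$.

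The arguments at a first point of contact descend from \cite{knv}. The absorption of the singular part of the velocity by the dissipation comes from \cite{kis}, \cite{dkv}, \cite{cvt}. Logarithmic moduli of continuity and exponential gradient bounds were obtained without boundaries in \cite{dkv}, \cite{choi}. The counterexample relies on the ability of a critical drift to change a boundary exponent, known in another setting from \cite{fr}.

Section \ref{prel} collects facts about $\LD$ and NTA domains. The transversal velocity is estimated in Section \ref{riesz}, and \eqref{bound}, \eqref{smoothing} are proved in Section \ref{wei}. Section \ref{fd} contains a local bound for finite differences. Existence and uniqueness are the subjects of Sections \ref{glob} and \ref{uni}, and the slit disk is treated in Section \ref{cex}.

\section{Preliminaries}\label{prel}

Constants $c,C$ depend only on $\Omega$ and $J$ unless we say otherwise. Balls are denoted $\B(x,r)$, and functions on $\Omega$ are extended by zero. We write $\Lambda=\sqrt{-\Delta}$ on $\R^n$, and $K_0(z)=c_n|z|^{-n-1}$ for its kernel.

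Let first $\Omega$ be any bounded domain, with heat kernel $H_D$. We have $\mathcal D(\LD)=H_0^1(\Omega)$ and $\|\na\LD^{-1}f\|_{L^2}=\|f\|_{L^2}$. Put $K(x,y)=\frac1{2\sqrt\pi}\int_0^\infty H_D(x,y,t)t^{-3/2}dt$. If $f$ is bounded, and is $C^{1,\alpha}$ near $x$, subordination gives
\be\label{rep}
\begin{aligned}
\LD f(x)&=\Lambda f(x)+\int_\Omega\big(K_0(x-y)-K(x,y)\big)f(y)\,dy\\
&=\mathrm{p.v.}\int_\Omega K(x,y)\big(f(x)-f(y)\big)dy+k(x)f(x),
\end{aligned}
\ee
where $k=\LD1$. By the maximum principle, the Gaussian kernel exceeds $H_D$ by an amount between $0$ and $Cd(x)^{-n}\min(1,t/d(x)^2)$. Hence
\be\label{Kb}
0\le K\le K_0,\qquad K_0(x-y)-K(x,y)\le Cd(x)^{-n-1},\qquad k(x)\ge\int_{\R^n\setminus\Omega}K_0(x-y)\,dy .
\ee
We fix $c_0\in(0,\frac12)$ such that
\be\label{Klow}
K(x,y)\ge\tfrac12K_0(x-y)\quad\text{for }y\in\B_x:=\B(x,c_0d(x)).
\ee

Let $\Cy=\Omega\times\R$. The kernel $G_z(x,y)$ of $e^{-|z|\LD}\LD^{-1}$ is twice the Green function of $\Cy$ at the points $(x,z)$, $(y,0)$. Its whole space analogue is $\Gamma_z(x-y)=c_n'(|x-y|^2+z^2)^{(1-n)/2}$. Their difference is harmonic in $(x,z)\in\Cy$, and
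\be\label{Gb}
0\le G_z(x,y)\le\Gamma_z(x-y),\qquad \Gamma_z(x-y)-G_z(x,y)\le Cd(y)^{1-n}.
\ee
The function $w_1(x)\cosh\mu z$ is positive and harmonic in $\Cy$. Therefore $|\na w_1|\le Cw_1/d$, and $w_1$ is comparable to $w_1(x)$ on $\B(x,d(x)/2)$.

\begin{lemma}\label{local}
Let $f\in L^\infty(\Omega)$, $x_0\in\Omega$, $r=d(x_0)/4$, $\B=\B(x_0,2r)$ and $\B'=\B(x_0,r)$. Then
\[
E(\cdot,z)=e^{-|z|\LD}\LD^{-1}f-\Gamma_z*(1_\B f)
\]
is harmonic in $\B\times\R$, and in $\B$
\be\label{Ez}
\pa_zE=e^{-z\Lambda}(1_\B f)-e^{-z\LD}f\quad(z>0),\qquad \LD f=\Lambda(1_\B f)+\pa_z^2E(\cdot,0).
\ee
Moreover, for $1<p<\infty$,
\be\label{locriesz}
\int_{\B'}|\na\LD^{-1}f|^p\le C_p\int_\B|f|^p+C_p\,r^{-p}\int_{\B'}\big(\LD^{-1}|f|\big)^p .
\ee
\end{lemma}

\begin{proof}
We have $E=\int_{\Omega\setminus\B}G_zf\,dy-\int_\B(\Gamma_z-G_z)f\,dy$, and both kernels are nonnegative and harmonic in $\B\times\R$. Differentiation in $z$ gives \eqref{Ez}, the second identity being understood in distributions. The gradient estimate for positive harmonic functions and \eqref{Gb} give $|\na E(\cdot,0)|\le Cr^{-1}\LD^{-1}|f|+Cr^{-n}\int_\B|f|$ on $\B'$. The $L^p$ boundedness of the Riesz transforms of $\R^n$ then yields \eqref{locriesz}.
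\end{proof}

A bounded domain is NTA (\cite{jk}) if it has the following two properties.
\begin{itemize}
\item[(i)] For $x\in\pa\Omega$ and $0<r\le\diam\Omega$, each of the sets $\B(x,r)\cap\Omega$ and $\B(x,r)\setminus\overline\Omega$ contains a ball of radius $cr$.
\item[(ii)] For every $M$ there is $M'$ such that any $x,y\in\Omega$ with $d(x),d(y)\ge r$ and $|x-y|\le Mr$ are joined in $\Omega$ by a curve of length at most $M'r$ on which $d\ge r/M'$.
\end{itemize}
From here to the end of Section \ref{uni}, $\Omega$ is NTA. By (i) and \eqref{Kb},
\be\label{klow}
k(x)\ge c/d(x).
\ee
Property (i) also implies that the eigenfunctions belong to $C_0(\Omega)$, the space of continuous functions vanishing on $\pa\Omega$, and that Hardy's inequality $\|f/d\|_{L^2}\le C\|\na f\|_{L^2}$ holds in $H_0^1(\Omega)$ (\cite{anc}).

Let $\ow(x,r)=\sup_{\B(x,r)}w_1$. We call $U$ \emph{admissible} in a ball of $\R^{n+1}$ if it is bounded and continuous there, harmonic in $\Cy$, and zero outside $\Cy$. There exist $N\ge1$ and $\gamma_0\in(0,1]$ such that, for $x\in\Omega$ and $0<r\le R\le4\diam\Omega$,
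\be\label{doub}
\ow(x,R)\le C(R/r)^N\,\ow(x,r),\qquad w_1(x)\le C(d(x)/R)^{\gamma_0}\,\ow(x,R),
\ee
\be\label{bhp}
|U(x,z)|\le C\,\frac{w_1(x)}{\ow(x,R)}\,\sup|U|\qquad\text{if $U$ is admissible in }\B((x,z),R).
\ee
Indeed, (i) and (ii) pass to the product of $\Omega$ with a long interval, so the results of \cite[Sections 4, 5]{jk} apply to $w_1\cosh\mu z$. The first inequality in \eqref{doub} is the Carleson estimate combined with Harnack chains, and the second is boundary H\"older continuity. Inequality \eqref{bhp} is the boundary Harnack principle, applied to $w_1\cosh\mu z$ and to the harmonic measure of the spherical part of the boundary, which majorizes $|U|/\sup|U|$. We record two consequences of \eqref{doub}:
\be\label{growth}
w_1(y)\le C\left(1+\frac{|x-y|}{d(x)}\right)^Nw_1(x),\qquad c\,d^N\le w_1\le Cd^{\gamma_0}.
\ee

A \emph{classical solution} on $(0,T]$ is a function which is continuous in time with values in $C_0(\Omega)\cap C^{1,\alpha}_{loc}(\Omega)$ for some $\alpha>0$, has a continuous time derivative in $\Omega$, and satisfies the equation pointwise. It is classical on $[0,T]$ if it is also continuous on $\overline\Omega\times[0,T]$. For the sake of the construction we allow the more general law
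\be\label{ueps}
u=\chi\,J\na e^{-\eps\LD}\LD^{-1}\theta,\qquad \eps\ge0,\quad 0\le\chi(x)\le1 .
\ee
All constants in the next two sections are independent of $\eps$ and $\chi$.

\section{Riesz transforms across the level sets of the ground state}\label{riesz}

\begin{lemma}\label{acflem}
There is $\sigma\in(0,1]$ with the following property. If $X=(x,z)\in\Cy$, $0<R\le\diam\Omega$, and $U$ is admissible in $\B(X,R)$, then
\be\label{acfb}
\left|\na_xU(X)-U(X)\frac{\na w_1(x)}{w_1(x)}\right|\le\frac CR\left(\frac{d(x)}R\right)^\sigma\sup|U| .
\ee
\end{lemma}

\begin{proof}
Let $\sup|U|=1$ and put
\[
h(x',z')=U(x',z')-\frac{U(X)}{w_1(x)}\,w_1(x')\cosh\mu(z'-z).
\]
Then $h$ is admissible, $h(X)=0$, and $|h|\le C$ by \eqref{bhp}. The left side of \eqref{acfb} is $|\na_xh(X)|$, which we may assume to be nonzero. The functions $h_+$, $h_-$ are continuous and subharmonic in $\B(X,R)$, and neither vanishes identically on a sphere centered at $X$. Set
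\[
I_\pm(r)=\int_{\B(X,r)}|\na h_\pm(Y)|^2\,|Y-X|^{1-n}dY .
\]
Let $\Sigma_\pm(r)=\{e\in\mathbb S^n:\ h_\pm(X+re)>0\}$, and define $\alpha_\pm(r)>0$ by requiring that $\alpha_\pm(\alpha_\pm+n-1)$ be the first Dirichlet eigenvalue of $\Sigma_\pm(r)$. We use the two ingredients of the monotonicity formula. The first (\cite[Section 5]{acf}, \cite[Chapter 12]{cs}) is
\[
I_\pm(R/2)\le C\sup h^2,\qquad rI_\pm'(r)\ge2\alpha_\pm(r)I_\pm(r)\quad\text{for a.e. }r .
\]
The second is the inequality of Friedland and Hayman \cite{fh}. For a set of normalized measure $s$ it gives $\alpha\ge2(1-s)$ if $s\ge\frac14$, and $\alpha\ge\frac32+\frac12\log\frac1{4s}\ge2(1-s)$ if $s\le\frac14$.

Let $S(r)$ be the fraction of $\pa\B(X,r)$ which lies outside $\Cy$. The normalized measures of $\Sigma_\pm(r)$ add up to at most $1-S(r)$, so $\alpha_++\alpha_-\ge2+2S$ and
\[
\frac d{dr}\log\big(r^{-4}I_+I_-\big)\ge\frac{4S(r)}r .
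\]
As $r\to0$, both $r^{-2}I_\pm(r)$ tend to a fixed positive multiple of $|\na h(X)|^2$. Therefore
\[
|\na h(X)|\le\frac CR\exp\left(-\int_0^{R/2}S(r)\frac{dr}r\right).
\]
If $4d(x)\le r\le R/2$, property (i) provides a ball of radius $2cr$ in $\B(X,r)\setminus\Cy$. The concentric ball of radius $cr$ misses $\B(X,cr)$, so $\int_{cr}^rS(s)\frac{ds}s\ge c'>0$. Summing over a geometric sequence of radii, we get $\int_0^{R/2}S\frac{dr}r\ge\sigma\log_+(R/d(x))-C$. This proves \eqref{acfb}.
\end{proof}

\begin{prop}\label{cross}
Let $\theta$ be bounded and locally Lipschitz, and let $u$ be given by \eqref{ueps}. Then
\be\label{crossb}
\frac{|u\cdot\na w_1|(x)}{w_1(x)}\le\frac C{d(x)}\left[|\theta(x)|+\int_{\B_x}\frac{|\theta(y)-\theta(x)|}{|x-y|^n}dy+d(x)^\sigma\int_{\Omega\setminus\B_x}\frac{|\theta(y)|}{|x-y|^{n+\sigma}}dy\right].
\ee
\end{prop}

\begin{proof}
We split $\int_\Omega\na_xG_\eps(x,y)\theta(y)dy$ at $\pa\B_x$. On $\B_x$ we write $G_\eps=\Gamma_\eps-(\Gamma_\eps-G_\eps)$. The kernel $\na\Gamma_\eps$ is odd and bounded by $C|x-y|^{-n}$, while $|\na_x(\Gamma_\eps-G_\eps)|\le Cd(x)^{-n}$ by \eqref{Gb}. So this part is bounded by a multiple of the first two terms in the bracket.

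For $y\notin\B_x$, the function $(x',z)\mapsto G_z(x',y)$ is admissible in $\B((x,\eps),|x-y|/2)$, and is bounded there by $C|x-y|^{1-n}$. Because $J\na w_1\cdot\na w_1=0$, Lemma \ref{acflem} gives
\[
|J\na_xG_\eps(x,y)\cdot\na w_1(x)|\le C|\na w_1(x)|\,d(x)^\sigma|x-y|^{-n-\sigma}.
\]
It remains to use $|\na w_1|\le Cw_1/d$.
\end{proof}

\section{A weighted maximum principle}\label{wei}

\begin{thm}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded NTA domain. Let $\theta$ be a classical solution of \eqref{sqg} on $[0,T]$, with $u$ given by \eqref{u} or by \eqref{ueps}, and with initial datum obeying \eqref{AB}. Then $|\theta|\le A$, and \eqref{bound} and \eqref{smoothing} hold in $\Omega\times(0,T]$, with constants depending only on $\Omega$ and $J$.
\end{thm}

\begin{proof}
By \eqref{rep}, $\LD\theta>0$ at a positive maximum and $\LD\theta<0$ at a negative minimum. Hence $|\theta|\le A$. Let $\kappa=\frac\sigma{2N}$, let $L\ge C_0A$ with $C_0$ to be chosen, and put
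\[
\Phi(\xi)=\xi\exp\big(L(\xi/A)^\kappa\big),\qquad\xi\ge0 .
\]
This function is increasing and convex, and $\xi\le\Phi(\xi)\le e^L\xi$ on $[0,A]$. Let $\eta>0$, and let $\beta(t)>0$ be $C^1$ on $(0,T]$. Suppose that
\be\label{barrier}
\Phi(|\theta|)<\beta(t)w_1+\eta\quad\text{on }\overline\Omega
\ee
holds for small $t>0$, but not for all $t\le T$. We claim that at the first time of failure
\be\label{claim}
\frac{\beta'}\beta<-\mu-c_1L\left(\frac\beta{Ae^L}\right)^{1/N},
\ee
where $c_1>0$ depends only on $\Omega$ and $J$.

At that time equality holds at some $x$, and $x\in\Omega$ because $\eta>0$. We assume that $\vartheta=\theta(x,t)>0$. The other sign is treated in the same way, since \eqref{crossb} involves only absolute values. We write $d=d(x)$ and
\[
s=(\vartheta/A)^\kappa,\qquad Q=\frac\beta{\Phi'(\vartheta)},\qquad m=Qw_1(x),\qquad P=\vartheta-m .
\]
Then $\vartheta\le As$ and $m<\Phi(\vartheta)/\Phi'(\vartheta)=\vartheta/(1+\kappa Ls)$. Consequently
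\be\label{Pm}
P>\kappa Ls\,m,\qquad m<\frac A{\kappa L}\le\frac1{\kappa C_0}.
\ee
The concave function $\Phi^{-1}$ lies below its tangent at $\Phi(\vartheta)$, so
\be\label{tangent}
|\theta(y,t)|\le P+Qw_1(y)\quad\text{for all }y\in\Omega .
\ee
Thus $g=P+Qw_1-\theta$ is nonnegative and vanishes at $x$. At $(x,t)$ we obtain
\be\label{contact}
\pa_t\theta\ge\frac{\beta'}\beta m,\qquad\na\theta=Q\na w_1,\qquad\LD\theta=Pk+\mu m+D,\qquad D=\int_\Omega K(x,y)g(y)\,dy\ge0 .
\ee

We now bound the bracket in \eqref{crossb}. Since $\theta(y)-\theta(x)=Q(w_1(y)-w_1(x))-g(y)$, it follows from \eqref{Klow} that the integral over $\B_x$ is at most $Cm+CdD$. For $y\notin\B_x$, \eqref{tangent} and \eqref{growth} give $|\theta(y)|\le C\vartheta(|x-y|/d)^N$. Taking a geometric mean with $|\theta|\le A$, we find
\[
|\theta(y)|\le CAs\,(|x-y|/d)^{\sigma/2}.
\]
So the last term in the bracket is at most $CAs$. As $m\le\vartheta\le As$, we conclude that
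\[
|u\cdot\na\theta|=Q\,|u\cdot\na w_1|\le C\frac{m}{d}As+CmD .
\]
The equation, together with \eqref{contact}, \eqref{Pm} and \eqref{klow}, gives
\[
\frac{\beta'}\beta m\le-\mu m-\frac{ms}d\,(c\kappa L-CA)-(1-Cm)D .
\]
We fix $C_0$ so large that $Cm\le1$ and $CA\le\frac12c\kappa L$. Then $\beta'/\beta<-\mu-cLs/d$. Finally, $cd^N\le w_1(x)\le e^L\vartheta/\beta$ and $(\vartheta/A)^{1/N}\le s$, so $d\le C(Ae^L/\beta)^{1/N}s$. This proves \eqref{claim}.

If $B<\infty$, we take $L=C_0A$ and $\beta=e^LBe^{-\mu t}$. Then \eqref{barrier} holds for small $t$, and \eqref{claim} is impossible. So \eqref{barrier} holds up to time $T$, and $\eta\to0$ gives \eqref{bound}.

In general we take $L=1+C_0A$ and $\beta=(N/c_1)^NAe^Lt^{-N}$. By continuity, $\Phi(|\theta|)<\eta$ near $\pa\Omega$ uniformly in time, so \eqref{barrier} again holds for small $t$. Now \eqref{claim} would say that $-N/t<-LN/t$, which is false. This gives \eqref{smoothing} for $t\le1$. For $t>1$ we apply \eqref{bound} with initial time $1$.
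\end{proof}

\section{A local bound for finite differences}\label{fd}

The next proposition will be used on balls of radius comparable to the distance to the boundary. The regular part of the drift can be very large on such balls, and it matters that the estimate is linear in its size. We write $\delta_hf(x)=f(x+h)-f(x)$.

\begin{prop}\label{lip}
Let $\Theta$ be defined on $\R^n\times[0,T]$, smooth for $|x|<2$ and zero for $|x|\ge2$, with $|\Theta|\le a$, $a>0$. Suppose that for $|x|<1$
\be\label{loceq}
\pa_t\Theta+U\cdot\na\Theta+\Lambda\Theta=f,\qquad U=\chi\,\mathcal K*\Theta+V,
\ee
\[
|\chi|+|\na\chi|\le C_1,\qquad|\na f|\le C_1a,\qquad|V|+|\na V|\le S,
\]
where $S\ge1$ and $\mathcal K$ is an odd kernel with $|\mathcal K(z)|+|z||\na\mathcal K(z)|\le C_1|z|^{-n}$. Let $\tau>0$ be such that $T+\tau\le1/S$ and $\tau|\na\Theta(x,0)|\le a$ for $|x|<1$. Then
\[
|\na\Theta(0,T)|\le e^{C(1+a)}\frac a{T+\tau},
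\]
with $C$ depending only on $n$ and $C_1$.
\end{prop}

\begin{proof}
Constants in this proof depend only on $n$ and $C_1$. Let $\nu=\nu_0\min(a,1)$, with $\nu_0\le1$ to be chosen, and put
\[
\omega(\xi)=\nu\int_0^\xi\frac{ds}{(1+\sqrt s)^2},\qquad\rho(\xi)=\omega(\xi)\min(\sqrt\xi,1),\qquad\xi_*=e^{4a/\nu}.
\]
Then $\omega$ is concave and $\frac\nu2\log(1+\xi)\le\omega(\xi)\le\nu\log(1+\xi)$, so $\omega(\xi_*)>2a$. The functions $\omega'$, $\xi\omega'$ and $\xi|\omega''|$ are bounded by $\nu\le a$. Moreover,
\be\label{om}
2\omega(\xi)-\omega(2\xi)\ge c\rho(\xi),\qquad\xi^2\omega'(\xi)\int_\xi^\infty\frac{\omega(s)}{s^2}ds\le C\nu\rho(\xi).
\ee
The first inequality follows by integrating $\omega'(s)-\omega'(2s)\ge c\,\omega'(s)\min(\sqrt s,1)$. In the second, the left side is at most $C\nu^2\xi^2\log(2/\xi)$ for $\xi\le1$, and at most $C\nu^2\log(1+\xi)$ for $\xi\ge1$.

Let $0<\eta\le\frac1{12\xi_*}$, $q(x)=1-|x|^2$ and $\ell(x,t)=\eta(t+\tau)q(x)^2$. We show that, if $\eta$ is small enough,
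\be\label{mod}
|\delta_h\Theta(x,t)|<\omega(\xi),\qquad\xi=\frac{|h|}{\ell(x,t)},
\ee
for all $|x|<1$, $h\in\R^n\setminus\{0\}$ and $t\le T$.

\emph{The point of contact.} Only $\xi\le\xi_*$ needs attention. There $|h|\le q/12$ and $\omega(\xi)\ge2a\xi/\xi_*$. In this range the quotient $|\delta_h\Theta|/\omega(\xi)$ is at most $\frac12$ at $t=0$, and tends to zero uniformly as $|x|\to1$. It extends continuously to $h=0$ in polar coordinates. So, if \eqref{mod} fails, there is a first time $t>0$ at which the maximum of the extended quotient equals $1$. The maximum is not attained at $h=0$, because $\Theta$ is $C^2$ while $\omega(\xi)=\nu\xi-\frac43\nu\xi^{3/2}+O(\xi^2)$. Let it be attained at $(x,h)$. From now on $q,\ell,\xi$ denote the values at this point, and
\[
\mathcal E=(1+a)\sqrt\eta\;\frac{a\xi}\ell .
\]
Note that $a|h|/q^2\le a\xi/q^2\le\mathcal E$.

Let $g(z)=\pm\delta_h\Theta(x+z,t)$, with the sign for which $g(0)=\omega(\xi)$. For $|z|\le q/4$ let $\varphi(z)=\omega(|h|/\ell(x+z,t))$. On this ball $q(x+z)$ is comparable to $q$, and
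\be\label{phi}
g\le\varphi,\qquad g(0)=\varphi(0),\qquad|\na^j\varphi|\le Ca\xi q^{-j}\quad(j=1,2).
\ee
We apply $\pa_t+U(x)\cdot\na_x+\delta_hU(x)\cdot\na_h$ to $\pm\delta_h\Theta-\omega(|h|/\ell)$. At the point of contact the result is nonnegative. By \eqref{loceq} this implies
\be\label{touch}
\Lambda g(0)\le C\mathcal E+\xi\omega'(\xi)\left(\frac{|\delta_hU|}{|h|}+\frac{|\pa_t\ell|+|U||\na\ell|}\ell\right).
\ee

\emph{The dissipation.} Put $D=\int_{|z|\le q/4}K_0(\varphi-g)\,dz\ge0$. Then
\[
\Lambda g(0)=D+\mathrm{p.v.}\int_{|z|\le q/4}K_0\,(\varphi(0)-\varphi)\,dz+\int_{|z|>q/4}K_0\,(g(0)-g)\,dz .
\]
The second term is at least $-Ca\xi/q$, by \eqref{phi}. In the third we drop $g(0)$ and move $\delta_h$ onto the truncated kernel, whose total variation is $Cq^{-2}$. So that term is at least $-Ca|h|/q^2$.

For $|z|\le|h|$ we have
\[
g(z)+g(z+h)=\pm\delta_{2h}\Theta(x+z)\le\omega(2\xi)+Ca\xi|h|/q .
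\]
Hence $(\varphi-g)(z)+(\varphi-g)(z+h)\ge c\rho(\xi)-Ca\xi|h|/q$, by \eqref{om} and \eqref{phi}. We integrate this over $|z|\le|h|$ and use $K_0\ge c|h|^{-n-1}$ on $\B(0,2|h|)$. Altogether,
\be\label{diss}
\Lambda g(0)\ge D-C\mathcal E,\qquad D\ge c\,\frac{\rho(\xi)}{|h|}-C\mathcal E .
\ee

\emph{The velocity.} We have $\pm\delta_h(\mathcal K*\Theta)(x)=\int\mathcal K(-z)g(z)dz$. On $|z|\le3|h|$ we may replace $g$ by $g-\varphi(0)$, since $\mathcal K$ is odd. By \eqref{phi}, this part is at most $C|h|(D+\mathcal E)$ in absolute value. In the remaining part we move $\delta_h$ onto $\mathcal K(-z)1_{|z|>3|h|}$. The resulting kernel has integral zero, vanishes for $|z|<2|h|$, and is bounded by $C|h||z|^{-n-1}$. Since $|\Theta(x+z)-\Theta(x)|\le\omega(|z|/\ell)$ for all $z$, this part is at most $C\xi\int_\xi^\infty\omega(s)s^{-2}ds$. Thus, by \eqref{om},
\be\label{vel}
\xi\omega'(\xi)\frac{|\delta_h(\mathcal K*\Theta)(x)|}{|h|}\le C\nu\left(D+\mathcal E+\frac{\rho(\xi)}{|h|}\right).
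\ee
Using oddness again, $|\mathcal K*\Theta(x)|\le C\int_0^3\min(as/\ell,2a)\frac{ds}s\le Ca\log(3/\ell)$. With $U_*=S+a\log(3/\ell)$ we therefore have
\[
|U(x)|\le CU_*,\qquad|\delta_hU(x)|\le C|\delta_h(\mathcal K*\Theta)(x)|+CU_*|h| .
\]
Now $|\pa_t\ell|\le\eta$ and $\ell+|\na\ell|\le5\eta(t+\tau)q\le5\min(\eta/S,\sqrt{\eta\ell})$. Hence
\[
|\pa_t\ell|+U_*(\ell+|\na\ell|)\le C(1+a)\sqrt\eta .
\]
As $\xi\omega'(\xi)\le a\xi$, all the terms on the right of \eqref{touch}, other than the one in \eqref{vel}, are bounded by $C\mathcal E$.

\emph{Conclusion.} From \eqref{touch}, \eqref{diss} and \eqref{vel} we get $D\le C\nu_0D+C\mathcal E$. We fix $\nu_0$ with $C\nu_0\le\frac12$. Then \eqref{diss} gives $\rho(\xi)/|h|\le C\mathcal E$. On the other hand $\rho(\xi)\ge2a\xi^2/\xi_*^2$ and $|h|=\xi\ell$, so
\[
\xi_*^{-2}\le C(1+a)\sqrt\eta .
\]
This is false for $\eta=c(1+a)^{-2}\xi_*^{-4}$ with $c$ small. Hence \eqref{mod} holds for this $\eta$, which is at least $e^{-C(1+a)}$. We let $h\to0$ at $x=0$, $t=T$ to finish the proof.
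\end{proof}

\section{SQG: global solutions and gradient bounds}\label{glob}

\begin{thm}\label{exist}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded NTA domain, and let $\theta_0\in L^\infty(\Omega)$ obey \eqref{AB}. There is a classical solution of \eqref{sqg}, \eqref{u} on $(0,\infty)$, with $\theta(t)\rightharpoonup\theta_0$ in $L^2$ as $t\to0$, which satisfies $|\theta|\le A$, \eqref{bound}, \eqref{smoothing} and
\be\label{gradt}
|\na\theta|\le\beta(t)\,w_1\left(\frac1t+\frac1d+\frac{\beta(t)w_1}{d^2}\right),\qquad\beta(t)=e^{C(1+A)}e^{-\mu t}\min\{B,A(1+t^{-N})\}.
\ee
If $w_1\le Cd^\gamma$ with $0<\gamma\le1$, as is always the case for $\gamma=\gamma_0$, then $\theta(t)\in C^{0,\frac\gamma{2-\gamma}}(\overline\Omega)$ for $t>0$.

If in addition \eqref{data} holds, then the solution is classical on $[0,\infty)$ and obeys \eqref{grad}, and its $C^{0,\frac\gamma{2-\gamma}}(\overline\Omega)$ norm is at most $e^{C(1+A)}B(1+B)e^{-\mu t}$.
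\end{thm}

\begin{proof}
\emph{Approximation.} For $\eps>0$ let $\chi_\eps\in C_c^\infty(\Omega)$ equal $1$ where $d\ge\eps$, with $0\le\chi_\eps\le1$ and $|\na\chi_\eps|\le C/d$. A sufficiently fine mollification $\theta_0^\eps\in C_c^\infty(\Omega)$ of $\chi_\eps\theta_0$ obeys \eqref{AB} with $A$ and $(1+\eps)B$, and $\theta_0^\eps\to\theta_0$ in $L^2$. Under \eqref{data} it also obeys $d|\na\theta_0^\eps|\le CBw_1$.

We solve \eqref{sqg}, \eqref{ueps} with $\chi=\chi_\eps$ and datum $\theta_0^\eps$ by Galerkin approximation in the eigenfunctions. The velocity is supported in a fixed compact subset of $\Omega$, and $\|u\|_{C^j}\le C_{j,\eps}\|\theta\|_{L^2}$. Integration by parts and interior elliptic regularity give, for every $j\ge0$,
\[
\frac d{dt}\|\LD^{2j}\theta\|_{L^2}^2\le C_{j,\eps}\|\theta\|_{L^2}\|\LD^{2j}\theta\|_{L^2}^2 .
\]
We obtain a local solution $\theta^\eps$, smooth in time with values in $\bigcap_j\mathcal D(\LD^j)\subset C_0(\Omega)\cap C^\infty(\Omega)$. It continues while its $L^2$ norm is bounded. By Theorem \ref{main} it is global and obeys \eqref{bound}, with $(1+\eps)B$, and \eqref{smoothing}.

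\emph{Gradient bounds.} Fix $x_0\in\Omega$, and let $r$, $\B$, $E$ be as in Lemma \ref{local} for the function $\theta^\eps(t)$. Suppose that $|\theta^\eps|\le\beta_0w_1$ on a time interval $[t_1,t_1+rT]$. Put $b=\beta_0\sup_\B w_1$ and $a=\min(A,b)$. The function $\Theta(x,s)=(1_\B\theta^\eps)(x_0+rx,t_1+rs)$ solves \eqref{loceq} with
\[
\mathcal K=J\na\Gamma_{\eps/r},\qquad\chi=\chi_\eps(x_0+rx),\qquad V=\chi\,J(\na_xE)(x_0+rx,\eps),\qquad f=-r(\pa_z^2E)(x_0+rx,0).
\]
The operators $e^{-z\LD}$ and $\LD^{-1}$ preserve positivity and have $w_1$ as an eigenfunction. Therefore $|E|\le Cb$ and, by \eqref{Ez}, $|\pa_zE|\le2a$ in $\B\times\R$. Interior estimates for these two harmonic functions show that the bounds on the coefficients in Proposition \ref{lip} hold with $S=C(1+b/r)$.

Given $t>0$, let $\beta_0$ be the bound on $[t/2,t]$ furnished by Theorem \ref{main}. We take $T=\frac12\min(1/S,t/r)$, $t_1=t-rT$, and $\tau>0$ small. Proposition \ref{lip} gives
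\[
|\na\theta^\eps(x_0,t)|\le e^{C(1+A)}\,b\left(\frac1t+\frac Sr\right),
\]
which is \eqref{gradt}.

Now assume \eqref{data}, and define $a,b,S$ with $\beta_0=2e^{CA}B$. If $t\ge r/(2S)$, then \eqref{grad} follows from \eqref{gradt}. If $t<r/(2S)$, we take $t_1=0$ and $T=t/r$. Since $|\na\Theta(\cdot,0)|\le Cb$, we may take $\tau=c\min(1/S,a/b)$. The proposition gives $|\na\theta^\eps(x_0,t)|\le e^{C(1+A)}bS/r$. This is \eqref{grad}, because $t\le\diam\Omega$.

\emph{Passage to the limit.} We use \cite[Theorem 1.1]{sil}. It states that if $\Theta$ is bounded on $\R^n$ and solves $\pa_t\Theta+U\cdot\na\Theta+\Lambda\Theta=f$ in a cylinder, with $U,f\in L_t^\infty C_x^\alpha$ and $0<\alpha<1$, then $\Theta\in L_t^\infty C_x^{1,\alpha}$ in the half cylinder, with a bound depending only on these norms. By \eqref{gradt} and the local H\"older estimate for Riesz transforms, it applies to \eqref{loceq} uniformly in $\eps$. So $\theta^\eps$ is bounded in $C_x^{1,\alpha}$ on compact subsets of $\Omega\times(0,\infty)$, and by the equation $\pa_t\theta^\eps$ is bounded there. In view of \eqref{smoothing}, a subsequence converges in $C_0(\Omega)\cap C^{1,\alpha}_{loc}(\Omega)$ for all $\alpha<1$, locally uniformly in $t>0$. By Lemma \ref{local}, all terms of the equation converge locally uniformly. The limit is a classical solution of \eqref{sqg}, \eqref{u}, and it inherits the bounds.

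If $\zeta\in C_c^\infty(\Omega)$ and $\eps$ is small, the velocity is divergence-free on the support of $\zeta$. Thus $|\frac d{dt}\int\theta^\eps\zeta|\le C_\zeta(A+A^2)$, and $\theta(t)\rightharpoonup\theta_0$.

\emph{H\"older continuity.} If $w_1\le Cd^\gamma$, our bounds have the form $|\theta|\le Md^\gamma$, $|\na\theta|\le Md^{2\gamma-2}$. For $|x-y|\ge d(x)/2$ the first gives $|\theta(x)-\theta(y)|\le CM|x-y|^\gamma$. Otherwise
\[
|\theta(x)-\theta(y)|\le CM\min\big(d(x)^\gamma,|x-y|\,d(x)^{2\gamma-2}\big)\le CM|x-y|^{\frac\gamma{2-\gamma}} .
\]
Under \eqref{data} we can take $M=e^{C(1+A)}B(1+B)e^{-\mu t}$. The functions $\theta(t)$ are then equicontinuous on $\overline\Omega$, so they converge to $\theta_0$ uniformly.
\end{proof}

\begin{rem}
The solutions are Lipschitz up to the boundary when $w_1\le Cd$. The solution $e^{-\mu t}w_1$ shows that this condition on the domain cannot be weakened.
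\end{rem}

\begin{rem}
Data in $L^2$ can be included. Let first $\theta_0\in C_c^\infty(\Omega)$. For $s>0$ the functions $f=(\pm\theta-s)_+$ have compact support in $\Omega$, and \eqref{rep} gives $\int\pm f\LD\theta\ge\int f\LD f\ge\int f\Lambda f$. Hence $\frac d{dt}\|f\|_{L^2}^2+2\|\Lambda^{1/2}f\|_{L^2}^2\le0$. By \cite[Theorem 1]{caf}, these inequalities imply $\|\theta(t)\|_{L^\infty}\le Ct^{-n/2}\|\theta_0\|_{L^2}$. We approximate $\theta_0\in L^2$ by such data and repeat the compactness argument. The result is a classical solution on $(0,\infty)$ which obeys \eqref{smoothing} and \eqref{gradt} from every initial time $t_0>0$, with $A=Ct_0^{-n/2}\|\theta_0\|_{L^2}$ and $B=\infty$.
\end{rem}

\section{SQG: uniqueness}\label{uni}

We use the measure $dm=\frac{w_1(x)}{d(x)}dx$, which is finite by Hardy's inequality.

\begin{lemma}\label{wriesz}
For $p=1+\gamma_0/2$ and $f\in L^\infty(\Omega)$ we have $\int|\na\LD^{-1}f|^pdm\le C\int|f|^pdm$.
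\end{lemma}

\begin{proof}
We multiply \eqref{locriesz} by $w_1(x_0)/d(x_0)$ and sum over a Whitney cover. It remains to prove
\be\label{schur}
\int_\Omega\big(\LD^{-1}|f|\big)^pw_1d^{-p-1}dx\le C\int_\Omega|f|^pdm .
\ee
We apply \eqref{bhp} in each variable of the Green function, on balls of radius $|x-y|/4$. With \eqref{Gb} and \eqref{doub} this gives
\be\label{green}
G_0(x,y)\le C\,\frac{w_1(x)\,w_1(y)}{\ow(x,|x-y|)^2}\,|x-y|^{1-n}.
\ee
Let $d(x)\le r\le2\diam\Omega$ and $\ow=\ow(x,r)$. Let $\zeta$ be a cutoff which equals $1$ on $\B(x,r)$ and is supported in $\B(x,2r)$. Testing $-\Delta w_1=\mu^2w_1$ with $\zeta^2(\sqrt{w_1+\eta}-\sqrt\eta)$ and letting $\eta\to0$, we find $\int|\na(\zeta w_1^{3/4})|^2\le C\ow^{3/2}r^{n-2}$. By Hardy's inequality, $\int_{\Omega\cap\B(x,r)}w_1^{3/2}d^{-2}\le C\ow^{3/2}r^{n-2}$. Also $w_1^{1/2}\le C\ow^{1/2}(d/r)^{p-1}$ on $\B(x,r)$, by \eqref{doub}. Consequently
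\[
\int_{\Omega\cap\B(x,r)}w_1^2d^{-p-1}\le C\ow^2r^{n-p-1},\qquad\int_{\Omega\cap\B(x,r)}\frac{w_1}d\le C\ow\,r^{n-1},
\]
the second by the Schwarz inequality. We use \eqref{Gb} on $\B(x,d(x)/2)$, and \eqref{green} on the annuli of outer radii $r_j=2^jd(x)$, $j\ge0$. With \eqref{doub} this yields
\[
\LD^{-1}(d^{-1})(x)\le C+C\sum_j\frac{w_1(x)}{\ow(x,r_j)}\le C,\qquad\LD^{-1}(w_1d^{-p-1})(x)\le Cw_1(x)\sum_jr_j^{-p}\le C\frac{w_1(x)}{d(x)^p}.
\]
By H\"older's inequality and the first bound, $(\LD^{-1}|f|)^p\le C\LD^{-1}(|f|^pd^{p-1})$. The symmetry of $\LD^{-1}$ and the second bound now give \eqref{schur}.
\end{proof}

\begin{thm}\label{unique}
Let $\Omega\subset\R^n$ be a bounded NTA domain satisfying \eqref{half}, and let $\theta_0$ obey \eqref{AB}, \eqref{data}. Every classical solution of \eqref{sqg}, \eqref{u} on $[0,T]$ with datum $\theta_0$ coincides with the solution of Theorem \ref{exist}.
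\end{thm}

\begin{proof}
Let $\theta,u$ be the solution of Theorem \ref{exist} and let $\widetilde\theta,\widetilde u$ be another one. Put $f=\widetilde\theta-\theta$ and $v=\widetilde u-u$. In this proof constants may depend on $A$ and $B$, and $e(x)$ denotes nonnegative bounded functions, independent of $t$, which tend to zero as $d(x)\to0$. Theorem \ref{main} applies to both solutions, so $|f|\le Cw_1$. By \eqref{grad} and \eqref{half},
\be\label{small}
|\na\theta|+\frac{|f||\na w_1|}{w_1}\le\frac Cd\left(w_1+\frac{w_1^2}d\right)\le\frac ed .
\ee
We insert this and $|\theta|\le Cd^{\gamma_0}$ in \eqref{crossb}, noting that $d(y)\le C|x-y|$ for $y\notin\B_x$. We obtain $|u\cdot\na w_1|\le e\,w_1/d$.

Let $p$ be as in Lemma \ref{wriesz}. We have $\pa_tf+\widetilde u\cdot\na f+\LD f=-v\cdot\na\theta$. By \eqref{rep} and convexity, as in \cite{ci},
\[
(\pa_t+\widetilde u\cdot\na+\LD)|f|^p+(p-1)k|f|^p\le p|f|^{p-1}|v||\na\theta| .
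\]
We test with $\zeta_j\in C_c^\infty(\Omega)$ such that $0\le\zeta_j\le w_1$ and $\zeta_j\to w_1$ in $H_0^1$, and move $\widetilde u\cdot\na$ and $\LD$ onto $\zeta_j$. We can pass to the limit because $f$ is bounded, $\widetilde u\in L_t^\infty L_x^2$, and $\LD\zeta_j\to\mu w_1\ge0$ in $L^2$. Writing $\widetilde u=u+v$ and using \eqref{klow} and \eqref{small}, we get
\[
\int_\Omega|f(t)|^pw_1dx+c\int_0^t\!\!\int|f|^pdm\,ds\le\int_0^t\!\!\int e\,\big(|f|^p+|f|^{p-1}|v|\big)dm\,ds .
\]
By Young's inequality and Lemma \ref{wriesz}, the inner integral on the right is at most $\int(\frac c2+e)|f|^pdm$, with a new function $e$. Near the boundary $e\le\frac c2$, and elsewhere $dm\le Cw_1dx$. Hence $\int|f(t)|^pw_1\le C\int_0^t\int|f|^pw_1$, and $f=0$.
\end{proof}

\begin{rem}
Barriers in exterior cones give $w_1\le Cd$ in convex domains, and $w_1\le C_\gamma d^\gamma$ for all $\gamma<1$ in $C^1$ domains. Condition \eqref{half} also holds in every finitely connected planar NTA domain. There the circles $\pa\B(x,r)$ meet the complement for $d(x)\le r\le r_0$, with $r_0$ fixed. Let $S(r)$ be the fraction of such a circle outside $\Omega$. Near the boundary $w_1$ is comparable to the Green function of $\Omega$ with a fixed pole, by the boundary Harnack principle in $\Cy$. The Carleman--Tsuji estimate for harmonic measure (\cite[Chapter III]{tsuji}) therefore gives
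\[
w_1(x)\le C\exp\left(-\int_{2d(x)}^{r_0/2}\frac{dr}{2r(1-S(r))}\right).
\]
As in Lemma \ref{acflem}, $\int_{2d(x)}^{r_0/2}S\frac{dr}r\ge c\log\frac1{d(x)}-C$. So $w_1\le Cd^\gamma$ for some $\gamma>\frac12$.
\end{rem}

\section{The slit disk}\label{cex}

In this section $n=2$, $J\na=(-\pa_2,\pa_1)$, and $\Omega=\{0<r<1,\ 0<\phi<2\pi\}$ in polar coordinates. Let $j_*$ be the first positive zero of the Bessel function $\mathrm J_1$. The functions
\[
e_i=r^{-1/2}\sin(i\pi r)\sin\tfrac\phi2\quad(i=1,2),\qquad e_*=\mathrm J_1(j_*r)\sin\phi
\]
are eigenfunctions of $\LD$ with eigenvalues $i\pi$ and $j_*$, and $w_1$ is a multiple of $e_1$. For $a>0$ let
\be\label{datum}
\theta_0=a\big(2\pi(e_2-e_1)-j_*e_*\big),\qquad\text{so that}\quad\LD^{-1}\theta_0=a(e_2-2e_1-e_*).
\ee
Then \eqref{AB} and \eqref{data} hold with $A,B\le Ca$. A bounded function $\theta$ is a weak solution if, for almost every $t$,
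\be\label{weak}
\int_\Omega(\theta(t)-\theta_0)\zeta=\int_0^t\!\!\int_\Omega\theta\,(u\cdot\na\zeta-\LD\zeta)\qquad\text{for all }\zeta\in C_c^\infty(\Omega).
\ee
By density this then holds for $\zeta\in H_0^1(\Omega)$.

\begin{thm}\label{slit}
Let $a>0$ and $T>0$. No weak solution of \eqref{sqg}, \eqref{u} in the slit disk with datum \eqref{datum} satisfies $\theta/w_1\in L^\infty(\Omega\times(0,T))$.
\end{thm}

\begin{proof}
Suppose that $|\theta|\le Cw_1$. Constants may now depend on $\theta$. Let $\Omega_\infty=\{r>0,\ 0<\phi<2\pi\}$, $W=r^{1/2}\sin\frac\phi2$ and $\nu=aj_*/2$. From the explicit formulas, $w_1\le CW$ and $w_1/d\le Cr^{-1/2}$. As $r\to0$,
\be\label{tip}
\theta_0=2\pi^2aW+O(r),\qquad J\na\LD^{-1}\theta_0\to(\nu,0).
\ee

\emph{The velocity near the tip.} We claim that, as $\lambda\to0$,
\be\label{ulim}
u(\lambda x,\lambda t)\to(\nu,0)\quad\text{in }L^2_{loc}(\Omega_\infty),\text{ uniformly for bounded }t .
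\ee
Let $\psi(t)=\LD^{-1}(\theta(t)-\theta_0)$, $0<\rho\le1$ and $|x|\le\rho/4$. Given $y\in\Omega$, put $R=(\rho^2+|y|^2)^{1/2}$. On $\B((0,\rho),R/2)$ the function $(x',z)\mapsto G_z(x',y)$ is admissible and bounded by $C/R$. It vanishes on a half-plane whose edge passes through the center. By boundary H\"older continuity,
\[
G_\rho(x,y)\le C|x|^\gamma R^{-1-\gamma}\quad\text{for some }\gamma\in(0,\tfrac12].
\]
The distance from $(x,\rho)$ to $(y,0)$ is at least $\frac34R\ge\frac34d(y)$. So Harnack's inequality gives $|\na_yG_\rho(x,\cdot)|\le CG_\rho(x,y)/d(y)$ on $\B(y,d(y)/4)$. By \eqref{locriesz}, the mean of $|u|$ on this ball is at most $Cw_1(y)/d(y)$. We take $\zeta=G_\rho(x,\cdot)$ in \eqref{weak} and sum over a Whitney cover. Since $w_1^2/d^2\le C/|y|$, we obtain
\[
|e^{-\rho\LD}\psi(x,t)|\le Ct\left(\int_\Omega G_\rho(x,y)\frac{dy}{|y|}+w_1(x)\right)\le Ct\left(\frac{|x|}\rho\right)^\gamma .
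\]
Also $|\pa_ze^{-z\LD}\psi|\le Cw_1$. Hence, for $0\le z\le\rho$,
\[
|e^{-z\LD}\psi(x,t)|\le Ct\,(|x|/\rho)^\gamma+C\rho|x|^{1/2}.
\]
With $\rho=\lambda^{3/4}$ this is $o(\lambda)$ when $|x|$, $z$, $t$ are $O(\lambda)$.

Fix $x_0\in\Omega_\infty$, and apply Lemma \ref{local} at $\lambda x_0$ to $f=\theta(\lambda t)-\theta_0$. On $\B$ we have $f=O(\lambda^{1/2})$. Thus $E=o(\lambda)$ on $\B\times\{|z|\le d(\lambda x_0)\}$, and $\na E(\cdot,0)=o(1)$ on $\B'$. The mean square of $\na\Gamma_0*(1_\B f)$ on $\B'$ is $O(\lambda)$. So the mean square of $\na\psi(\lambda t)$ on $\B'$ tends to zero. Together with \eqref{tip}, this proves \eqref{ulim}.

\emph{The limit problem.} The functions $\lambda^{-1/2}\theta(\lambda x,\lambda t)$ are bounded by $CW$, so a subsequence converges locally weakly-$*$ to some $\Theta$ with $|\Theta|\le CW$. Let $\Lambda_\infty$ be the operator \eqref{rep} of the domain $\Omega_\infty$. It is defined on locally smooth functions which are $O(1+|x|^{3/4})$. The kernels $K$ of the domains $\Omega/\lambda$ increase to the kernel of $\Omega_\infty$. So, by \eqref{rep}, \eqref{Kb} and the symmetry of $K$, the images of any $\zeta\in C_c^\infty(\Omega_\infty)$ converge pointwise to $\Lambda_\infty\zeta$ and are dominated by $C(1+|x|)^{-3}$. This majorant is integrable against $W$. By \eqref{tip} and \eqref{ulim} we can pass to the limit in the rescaled form of \eqref{weak}:
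\[
\pa_t\Theta+\nu\pa_1\Theta+\Lambda_\infty\Theta=0,\qquad\Theta(0)=2\pi^2aW .
\]
Therefore $Z=(2\pi^2a)^{-1}\int_0^\infty e^{-t}\Theta\,dt$ satisfies, in distributions on $\Omega_\infty$,
\be\label{Z}
\mathcal LZ:=Z+\nu\pa_1Z+\Lambda_\infty Z=W,\qquad|Z|\le C_2W .
\ee
As in \eqref{Ez}, $\Lambda_\infty Z-\Lambda Z$ is smooth in $\Omega_\infty$: it is the $z$ derivative at $z=0$ of the harmonic function $e^{-z\Lambda}Z-e^{-z\Lambda_\infty}Z$, which vanishes there. The symbol $i\nu\xi_1+|\xi|$ is elliptic. So $Z$ is smooth in $\Omega_\infty$, and \eqref{Z} holds pointwise.

\emph{A subsolution.} For $F=r^{-1/2}q(r)\sin\frac\phi2=Wq/r$ we have $\Delta F=Wq''/r$. Thus the heat semigroup of $\Omega_\infty$, and with it $\Lambda_\infty$, acts on $F$ as its one dimensional counterpart acts on the odd extension of $q$. In particular $\Lambda_\infty W=0$. Since $W=\operatorname{Im}(x_1+ix_2)^{1/2}$, we have $\pa_1W=-W/(2r)$, and so
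\[
\mathcal LW=W-\frac\nu{2r}W .
\]
For $0<\eta<1$ take $q(r)=\int_\eta^1\arctan(r/s)\,ds$. The harmonic extension of $\arctan(r/s)$ is $\arctan\frac r{s+z}$. Hence, for $r>0$,
\[
0\le q\le\frac\pi2,\qquad(-\pa_r^2)^{1/2}q=\int_\eta^1\frac{r\,ds}{r^2+s^2}\le\frac\pi2,\qquad\Big|q'-\frac qr\Big|=\left|\Big[\frac sr\arctan\frac rs\Big]_{s=\eta}^{s=1}\right|\le1 .
\]
It follows that
\[
\mathcal LF=\frac Wr\left(q+(-\pa_r^2)^{1/2}q-\frac{\nu q}{2r}+\nu\Big(q'-\frac qr\Big)\cos\phi\right)\le(\pi+\nu)\frac Wr .
\]
So $Y=W+c_2F$, with $c_2=\frac\nu{2(\pi+\nu)}$, satisfies $\mathcal LY\le W=\mathcal LZ$.

We claim that $Y\le Z$. Let $g=(M^2+|x|^2)^{3/8}$. Then $|\na g|+|\Lambda g|\le CM^{-1/4}$, and $\Lambda_\infty g\ge\Lambda g$ by \eqref{rep}. Thus $\mathcal Lg>0$ for large $M$, and $\mathcal L(Y-Z-sg)<0$ for every $s>0$. Since $|Y-Z|\le C_\eta W$, the function $Y-Z-sg$ is negative near the slit and near infinity. If it were positive somewhere, it would have a positive maximum in $\Omega_\infty$. There $\mathcal L(Y-Z-sg)>0$ by \eqref{rep}, which is impossible. We let $s\to0$, and the claim follows.

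Dividing $Y\le Z\le C_2W$ by $W$ and letting $r\to0$, we obtain
\[
1+c_2\log\frac1\eta\le C_2 .
\]
This is false for small $\eta$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}
\bibitem{al} E. Abdo, Q. Lin, Long-time dynamics of the forced critical SQG on bounded domains, arXiv:2409.05209.
\bibitem{acs} N. Aguilera, L. Caffarelli, J. Spruck, An optimization problem in heat conduction, Ann. Scuola Norm. Sup. Pisa 14 (1987).
\bibitem{acf} H. W. Alt, L. Caffarelli, A. Friedman, Variational problems with two phases and their free boundaries, Trans. Amer. Math. Soc. 282 (1984).
\bibitem{anc} A. Ancona, On strong barriers and an inequality of Hardy for domains in $\R^n$, J. London Math. Soc. 34 (1986).
\bibitem{cs} L. Caffarelli, S. Salsa, \emph{A geometric approach to free boundary problems}, Amer. Math. Soc., 2005.
\bibitem{caf} L. Caffarelli, A. Vasseur, Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation, Ann. of Math. 171 (2010).
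\bibitem{cas} M. Caselli, Global regularity of critical SQG via a pointwise Leibniz commutator formula, arXiv:2608.24375.
\bibitem{choi} H. Choi, Global well-posedness of slightly supercritical SQG equations and gradient estimate, arXiv:2112.06416.
\bibitem{ci} P. Constantin, M. Ignatova, Remarks on the fractional Laplacian with Dirichlet boundary conditions and applications, Int. Math. Res. Not. (2017).
\bibitem{sqgb} P. Constantin, M. Ignatova, Critical SQG in bounded domains, Ann. PDE 2 (2016).
\bibitem{near} P. Constantin, M. Ignatova, Estimates near the boundary for critical SQG, Ann. PDE 6 (2020), arXiv:1911.03266.
\bibitem{cin} P. Constantin, M. Ignatova, Q.-H. Nguyen, Global regularity for critical SQG in bounded domains, Comm. Pure Appl. Math. 78 (2025).
\bibitem{cmt} P. Constantin, A. Majda, E. Tabak, Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar, Nonlinearity 7 (1994).
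\bibitem{cvt} P. Constantin, A. Tarfulea, V. Vicol, Long time dynamics of forced critical SQG, Comm. Math. Phys. 335 (2015).
\bibitem{dkv} M. Dabkowski, A. Kiselev, V. Vicol, Global well-posedness for a slightly supercritical surface quasi-geostrophic equation, Nonlinearity 25 (2012).
\bibitem{fr} X. Fern\'andez-Real, X. Ros-Oton, The obstacle problem for the fractional Laplacian with critical drift, Math. Ann. 371 (2018).
\bibitem{fh} S. Friedland, W. K. Hayman, Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions, Comment. Math. Helv. 51 (1976).
\bibitem{held} I. Held, R. Pierrehumbert, S. Garner, K. Swanson, Surface quasi-geostrophic dynamics, J. Fluid Mech. 282 (1995).
\bibitem{ig} M. Ignatova, Construction of solutions of the critical SQG equation in bounded domains, Adv. Math. 351 (2019).
\bibitem{jk} D. Jerison, C. Kenig, Boundary behavior of harmonic functions in non-tangentially accessible domains, Adv. Math. 46 (1982).
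\bibitem{kis} A. Kiselev, Nonlocal maximum principles for active scalars, Adv. Math. 227 (2011).
\bibitem{knv} A. Kiselev, F. Nazarov, A. Volberg, Global well-posedness for the critical 2D dissipative quasi-geostrophic equation, Invent. Math. 167 (2007).
\bibitem{sil} L. Silvestre, On the differentiability of the solution to an equation with drift and fractional diffusion, Indiana Univ. Math. J. 61 (2012).
\bibitem{sv} L. Stokols, A. Vasseur, H\"older regularity up to the boundary for critical SQG on bounded domains, Arch. Ration. Mech. Anal. 236 (2020).
\bibitem{tsuji} M. Tsuji, \emph{Potential theory in modern function theory}, Maruzen, 1959.
\end{thebibliography}
\end{document}
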